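\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{CorD}{Corollary D}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Tr}{Tr}

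\title{Character tables and Sylow subgroups with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $P$ be a Sylow $p$-subgroup of a finite group $G$. We prove for every prime $p$ that the character table of $G$ decides whether $P$ is generated by two elements, and that in this case it determines $P/P'$ up to isomorphism. For $p=2$ the table also decides whether $P$ is generated by three elements. This follows from a congruence modulo $16$ for the characters of odd degree.
\end{abstract}

\section{Introduction}

Problem~12 of Brauer's list \cite{Brauer} asks how much the character table $X(G)$ of a finite group $G$ reveals about a Sylow $p$-subgroup $P$. Kimmerle--Sandling~\cite{KS} proved that $X(G)$ recognizes abelian Sylow subgroups together with their isomorphism type. Navarro--Sambale~\cite{NS} showed that it detects the condition $|P:P'|=p^2$, and Moret\'o--Sambale~\cite{MS} obtained the same conclusion for $P$ of maximal class and for $P$ minimal non-abelian.

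In the last three situations $P$ is generated by two elements, so one would like to detect this property itself. Navarro--Rizo--Schaeffer Fry--Vallejo~\cite{NRSV} did so for $p=2$. For odd $p$, the paper \cite{MS} settles the $p$-constrained groups and reduces the rest to a question on almost simple sections of $G$. That question was left open for linear and unitary groups and, if $p=3$, for the types $D_4$, $E_6$ and $^2E_6$. Since then, Ketchum~\cite{Ketchum} has treated almost simple groups for $p=3$. Ketchum--Mart\'inez--Rizo--Schaeffer Fry~\cite{KMRS} have proved one direction of a criterion for $p=3$ conjectured in \cite{NRSV}. Our first theorem answers the question for all groups and all primes.

\begin{ThmA}
For every prime $p$, the character table of a finite group $G$ determines whether a Sylow $p$-subgroup of $G$ is generated by two elements.
\end{ThmA}

Once two generators suffice, the table contains more information.

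\begin{ThmB}
Let $G$ be a finite group whose Sylow $p$-subgroup $P$ is generated by two elements. Then the character table of $G$ determines the isomorphism type of $P/P'$.
\end{ThmB}

In particular, $|P'|$ is determined. Theorems~A and B therefore contain \cite[Theorem~A]{NS} on $|P:P'|=p^2$. They also contain \cite[Corollary~D]{MS}, because $P$ is minimal non-abelian exactly when it is $2$-generated with $|P'|=p$. The exponent of $P/P'$ is known to be determined for every $G$ (see \cite{NT,RSF25}). Our proofs do not use this fact.

For $p=2$ we can go beyond two generators. Let $\sigma$ be the Galois automorphism which fixes the roots of unity of $2$-power order and squares those of odd order. For $e\ge1$ let $m_e$ be the number of irreducible characters of $G$ of odd degree with values in the cyclotomic field $\QQ_{2^e|G|_{2'}}$. Let $s_e$ be the number of cycles of even length of $\sigma$ on these characters. We write $\mho_e(P):=\langle x^{p^e}:x\in P\rangle$.

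\begin{ThmC}
Let $G$ be a finite group with Sylow $2$-subgroup $P$. Then for all $e\ge1$,
\[|\N_G(P):P|\,(m_e+8s_e)\equiv|P:P'\mho_e(P)|\pmod{16}.\]
\end{ThmC}

\begin{CorD}
The character table of a finite group $G$ determines whether a Sylow $2$-subgroup $P$ of $G$ is generated by three elements, and whether $|P:P'|=8$.
\end{CorD}

Theorem~A is proved in Section~\ref{sec2gen}, Theorem~C in Section~\ref{sectwo} and Theorem~B in Section~\ref{secab}. All three depend on the classification of finite simple groups. For Theorem~C this is through the McKay--Navarro conjecture for $p=2$, proved by Ruhstorfer--Schaeffer Fry~\cite{RSF2}.

We do not settle whether $X(G)$ determines the number of generators of an arbitrary Sylow subgroup. An example at the end of Section~\ref{sectwo} shows that the Galois action on the characters of odd degree cannot detect four generators. We also do not prove the particular criterion for $p=3$ conjectured in \cite{NRSV}.

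\section{Abelian normal subgroups}\label{secnormal}

Throughout, $P$ is a Sylow $p$-subgroup of the finite group $G$, and $d(P)$ is the minimal number of generators of $P$. For $e\ge1$ put
\begin{align*}
A_e(P)&:=P/P'\mho_e(P),\\
\Irr_e(G)&:=\bigl\{\chi\in\Irr(G):p\nmid\chi(1),\ \QQ(\chi)\subseteq\QQ_{p^e|G|_{p'}}\bigr\}.
\end{align*}
Thus $A_1(P)=P/\Phi(P)$, and the orders $|A_e(P)|$ determine $P/P'$. The set $\Irr_e(G)$ consists of the irreducible characters of $p'$-degree fixed by the $p$-group
\[\mathcal{G}_e:=\Gal\bigl(\QQ_{p^e|G|}\,|\,\QQ_{p^e|G|_{p'}}\bigr).\]

We use the following known facts freely.

\begin{Lem}\label{table}
The character table of $G$ determines
\begin{enumerate}[(i)]
\item the centralizer orders, the normal subgroups (as unions of classes) and the character tables of the factor groups;
\item the prime divisors of the order of each element, and the class of its $p'$-part;
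\item the isomorphism type of each minimal normal subgroup;
\item whether $P$ is abelian, and if so its isomorphism type.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (i) is elementary. For (ii) see \cite[Theorems~8.20 and 8.21]{Isaacs}, for (iii) see \cite[Theorem~4.1]{NS}, and for (iv) see \cite{KS}.
\end{proof}

Let $M\unlhd G$ be an elementary abelian $p$-group. Let $\Lambda_e(M)$ be the group of those $\lambda\in\Irr(M)$ which extend to a linear character of $P$ of order dividing $p^e$. It is the image of the restriction map $\Irr(A_e(P))\to\Irr(M)$, so
\begin{equation}\label{eqorder}
|A_e(P)|=|A_e(P/M)|\,|\Lambda_e(M)|.
\end{equation}
The $G$-orbits on $\Irr(M)$ appear in $X(G)$ as the distinct functions $\chi_M/\chi(1)$ with $\chi\in\Irr(G)$. The next lemma says how much of $\Lambda_e(M)$ we can see. The argument for (i) is adapted from \cite[Lemma~3]{MS}; compare also the proof of \cite[Theorem~B]{KMRS}.

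\begin{Lem}\label{orbits}
Let $M\unlhd G$ be an elementary abelian $p$-group, let $\Lambda:=\Lambda_e(M)$, and let $\Omega$ be a $G$-orbit on $\Irr(M)$.
\begin{enumerate}[(i)]
\item $\Omega$ meets $\Lambda$ if and only if some $\chi\in\Irr_e(G)$ lies over $\Omega$.
\item In this case $\Omega\cap\Lambda$ is the set of $P$-fixed points on $\Omega$, and it is an $\N_G(P)$-orbit.
\item If $P\le L\unlhd G$, then $X(G)$ determines the number of $\N_L(P)$-orbits on $\Lambda$.
\end{enumerate}
\end{Lem}
\begin{proof}\hfill
\begin{enumerate}[(i)]
\item Let $\chi\in\Irr_e(G)$ lie over $\Omega$. The $p$-group $\mathcal{G}_e$ permutes the constituents of $\chi_P$. As $p\nmid\chi(1)$, it fixes a linear constituent $\mu$. The order of $\mu$ divides $p^e$, and $\mu_M\in\Omega\cap\Lambda$.

Conversely, let $\mu\in\Irr(A_e(P))$ with $\mu_M\in\Omega$. Then $\mu^G$ is $\mathcal{G}_e$-invariant of $p'$-degree, so it has a $\mathcal{G}_e$-invariant irreducible constituent of $p'$-degree. This constituent lies over $\Omega$.

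\item The elements of $\Lambda$ are fixed by $P$, and $\Lambda$ is invariant under $\N_G(P)$. If $\lambda$ and $\lambda^g$ are both fixed by $P$, then $P$ and $P^g$ are Sylow subgroups of the stabilizer of $\lambda^g$. By Sylow's theorem, $\lambda$ and $\lambda^g$ are conjugate under $\N_G(P)$.

\item Suppose that $\lambda\in\Omega\cap\Lambda$. Then $|\Omega|$ is prime to $p$, and so is the common length of the $L$-orbits on $\Omega$. Hence every $L$-orbit contains $P$-fixed points. As in (ii), these form a single $\N_L(P)$-orbit. By (i) it now suffices to count the $L$-orbits on $\Omega$.

Since $\lambda$ has $p$-power order and extends to $P$, it extends to its stabilizer in $G$ (see \cite[Theorem~6.26]{Isaacs}). Therefore any $\chi\in\Irr(G)$ of minimal degree over $\Omega$ satisfies $\chi_M=\sum_{\nu\in\Omega}\nu$. It follows that $\chi_L$ is multiplicity-free, with one constituent for each $L$-orbit on $\Omega$. The number of these orbits is thus $[\chi_L,\chi_L]$, which is computable from $X(G)$.\qedhere
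\end{enumerate}
\end{proof}

We call $G$ \emph{reduced} if no minimal normal subgroup of $G$ is a $p'$-group or lies in $\Phi(P)$. Factoring out a minimal normal subgroup of one of these two kinds does not change $d(P)$. Both kinds are visible in $X(G)$. For the second kind this follows from Lemma~\ref{orbits}(i), since $M\le\Phi(P)$ means $\Lambda_1(M)=1$.

By Tate's theorem \cite[Satz~IV.4.7]{Huppert}, a normal subgroup $N$ with $N\cap P\le\Phi(P)$ is $p$-nilpotent. Consequently,
\begin{equation}\label{eqtate}
N\cap P\nsubseteq\Phi(P)\quad\text{for every minimal normal subgroup $N$ of a reduced group $G$.}
\end{equation}

The following is a variant of \cite[Corollary~5]{MS}.

\begin{Prop}\label{abelian}
Let $N\unlhd G$ be an elementary abelian $p$-group such that $P/N$ is cyclic. Then $X(G)$ determines $P/P'$.
\end{Prop}
\begin{proof}
We may assume that $|P/N|=p^a>1$. Write $P=\langle x\rangle N$. Then $P'=[N,x]$ has order $|N:\C_N(x)|$, and
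\[|P:P'|=p^a|\C_N(x)|=|\C_P(x)|.\]
Every Sylow $p$-subgroup of $G$ contains $N$, so $P$ is the only one containing $x$. Hence $|\C_P(x)|=|\C_G(x)|_p$. On the other hand, $|\C_G(y)|_p\ge|\C_P(y)|\ge|P:P'|$ for all $y\in P$. Thus $|P:P'|$ is the minimum of $|\C_G(y)|_p$ over the $p$-elements $y\in G$, and $X(G)$ determines $|N:P'|=p^k$.

Now $P/P'$ is isomorphic to $C_{p^a}\times C_p^k$ or to $C_{p^{a+1}}\times C_p^{k-1}$. By \eqref{eqorder}, the first case occurs exactly when $\Lambda_a(N)=\Lambda_{a+1}(N)$. This can be decided by Lemma~\ref{orbits}(i) and (ii).
\end{proof}

\section{$2$-generated Sylow subgroups}\label{sec2gen}

In this section $p>2$, except in the statement of Theorem~A. Let $S$ be a non-abelian simple group and let $O\le\Out(S)$ be a $p$-subgroup. Choose a Sylow $p$-subgroup $\tilde P$ of the preimage of $O$ in $\Aut(S)$, and put
\[R(S,O):=Q/[Q,\tilde P]\qquad\text{where }Q:=\tilde P\cap S.\]
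Up to isomorphism, this abelian group depends only on the conjugacy class of $O$ in $\Out(S)$. If the Sylow $p$-subgroups of $\Out(S)$ are cyclic, it therefore depends only on $S$ and $|O|$.

Suppose that they are not cyclic. By the structure of $\Out(S)$ (see \cite[Theorem~2.5.12]{GLS}), $S$ is then one of the following groups, where $q=r^f$ for a prime $r$, $p\mid f$ and $\epsilon=\pm1$:
\begin{equation}\label{eqlist}
\begin{cases}
\PSL^\epsilon(k,q)&\text{with }p\mid\gcd(k,q-\epsilon),\\
E_6^\epsilon(q)&\text{with }p=3\mid q-\epsilon,\\
D_4(q)&\text{with }p=3.
\end{cases}
\end{equation}
The sign $\epsilon=-1$ refers to the twisted groups $\PSU(k,q)$ and $^2E_6(q)$.

The use of regular unipotent elements in the next lemma comes from \cite[Lemma~5.1]{NS}, which treats $|O|=p$.

\begin{Lem}\label{simple}
Let $S$ be as in \eqref{eqlist} and let $O\le\Out(S)$ be a $p$-subgroup.
\begin{enumerate}[(i)]
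\item If $S$ is not of the form $\PSL^\epsilon(p,q)$, then $R(S,O)$ is not cyclic.
\item Let $S=\PSL^\epsilon(p,q)$. Then $R(S,O)\cong C_p^2$ if $O$ fixes some $S$-class of regular unipotent elements, and $R(S,O)\cong C_p$ otherwise. Moreover, a unipotent element $u\in S$ is regular if and only if $p\nmid|\C_S(u)|$.
\end{enumerate}
\end{Lem}
\begin{proof}
In each case we construct a Sylow $p$-subgroup $\hat P$ of $\Aut(S)$ and put $Q:=\hat P\cap S$. After conjugating $O$, we may assume that $Q\le\tilde P\le\hat P$. For (i) it suffices to show that $Q/[Q,\hat P]$ is not cyclic.

First let $r=p$, so that $S=D_4(3^f)$. Take for $Q$ the product of the positive root subgroups, and let $\hat P$ be its extension by the triality automorphism and the field automorphisms of $3$-power order. The coordinates at the simple roots define an epimorphism $Q\to\FF_q^4$, $u\mapsto(u_1,u_2,u_3,u_4)$, where $u_2$ belongs to the central node. With the trace $\Tr\colon\FF_q\to\FF_3$, the map
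\[Q\to\FF_3^2,\qquad u\mapsto\bigl(\Tr(u_2),\Tr(u_1+u_3+u_4)\bigr)\]
is a $\hat P$-invariant epimorphism, as required.

From now on let $r\ne p$. For $S=D_4(q)$ define $\epsilon=\pm1$ by $q\equiv\epsilon\pmod3$. Let $\bG$ be the adjoint simple algebraic group in characteristic $r$ of type $A_{k-1}$, $E_6$ or $D_4$ respectively. Let $\bT$ be its standard maximal torus and $W$ its Weyl group. Put $q_0:=r^{f_{p'}}$. Then $q=q_0^{f_p}$ and $q_0\equiv\epsilon\pmod p$.

Let $F_0$ be the standard $q_0$-Frobenius map of $\bG$, composed with the Chevalley involution if $\epsilon=-1$. It acts on $\bT$ by $t\mapsto t^{\epsilon q_0}$ and trivially on $W$. Let $F:=F_0^{f_p}$. Then $\bG^F$ is the group of inner-diagonal automorphisms of $S$, and $\bG^F=S\bT^F$. Put $D:=\langle F_0\rangle\le\Aut(\bG^F)$ in types $A$ and $E_6$. In type $D_4$ put $D:=\langle F_0\rangle\times\langle\tau\rangle$, where $\tau$ is the standard triality. Then $\bG^F\rtimes D$ has $p'$-index in $\Aut(S)$ (see \cite[Section~2.5]{GLS}).

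Let $d_1,\ldots,d_\ell$ be the degrees of $W$. Since $p$ is odd and divides $q-\epsilon$,
\[|\bG^F|_p=\prod_{i=1}^\ell(q^{d_i}-\epsilon^{d_i})_p=(q-\epsilon)_p^\ell\prod_{i=1}^\ell(d_i)_p=|\bT^F|_p|W|_p.\]
So we can choose $\hat P$ inside $Y:=\N_{\bG^F}(\bT)D$. Note that $Y/\bT^F\cong W\rtimes D$. As $\bG^F=S\bT^F$, the image of $Q$ in this quotient is a Sylow $p$-subgroup $W_p$ of $W$. Let $T$ be the Sylow $p$-subgroup of $\bT^F$.

\textbf{Case~1:} $S=E_6^\epsilon(q)$, or $S=\PSL^\epsilon(k,q)$ with $k>p$.\\
Here $Y/\bT^F\cong W\times D$. We obtain a homomorphism $\hat P\to W_p/\Phi(W_p)$ which is surjective on $Q$ and trivial on $[Q,\hat P]$. The group $W_p$ is not cyclic: in type $A$ we have $W=S_k$ with $k\ge2p$, and in type $E_6$ the group $W$ contains $S_3^3$.

\textbf{Case~2:} $S=D_4(q)$.\\
The element $-1\in W$ is central in $Y/\bT^F$ and inverts $T$. The preimage of $\langle-1\rangle$ is a normal subgroup $T\rtimes H$ of $Y$, where $H$ is a $3'$-group with $\C_T(H)=1$. The Frattini argument gives $Y=T\rtimes\N_Y(H)$. We may therefore take $\hat P=T\rtimes U$, where $U$ is isomorphic to a Sylow $3$-subgroup of $W\rtimes D$.

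Since $|W|_3=3$, we have $U\cong W_3\times\langle\tau\rangle\times\langle F_0\rangle$. Since $|\bG^F:S|$ is prime to $3$, we have $Q=T\rtimes W_3$. The image of $Q$ in
\[\hat P/\Phi(\hat P)\cong T/[T,U]\Phi(T)\times U/\Phi(U)\]
is the product of the first factor, which is non-trivial, with a group of order $3$. Hence $Q/[Q,\hat P]$ is not cyclic. This proves (i).

\textbf{Case~3:} $S=\PSL^\epsilon(p,q)$.\\
Here $\bG^F=\PGL^\epsilon(p,q)$ contains $S$ with index $p$. Let $p^a:=(q-\epsilon)_p$. As $p\mid f$, we have $a\ge2$. Let $w\in S$ be the image of the permutation matrix of a $p$-cycle. It is fixed by $F_0$, and we take $\hat P=T\rtimes(\langle w\rangle\times\langle F_0\rangle)$.

The cocharacter lattice of $\bT$ is $\ZZ^p/\ZZ(1,\ldots,1)$. Hence $T\cong\ZZ[\zeta]/p^a\ZZ[\zeta]$, where $w$ acts as the primitive $p$-th root of unity $\zeta$, and $F_0$ acts as $\epsilon q_0\equiv1\pmod p$. Put $\pi:=1-\zeta$. The only $w$-invariant subgroup of index $p$ in $T$ is $\pi T$. Therefore
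\[Q=\pi T\rtimes\langle w\rangle,\qquad Q'=\pi^2T,\qquad Q/Q'\cong C_p^2.\]
Choose $\delta\in T\setminus\pi T$. Then $\hat P/Q\cong\langle\delta Q\rangle\times\langle F_0\rangle$, where $\delta Q$ has order $p$. The automorphism $F_0$ acts trivially on $Q/Q'$, but $\delta$ does not, since $[\delta,w]\notin\pi^2T$. So $R(S,O)\cong C_p^2$ if $O\le\langle F_0\rangle$, and $R(S,O)\cong C_p$ otherwise.

The unipotent classes of $\GL^\epsilon(p,q)$ are parametrized by their Jordan forms (see \cite{Wall} for $\epsilon=-1$). The regular unipotent elements thus form a single class of $\bG^F$. Their centralizers in $\bG^F$ are $r$-groups, and so lie in $S$. Hence this class splits into $p$ classes of $S$, which $\delta$ permutes cyclically. Since $\bG^{F_0}=\PGL^\epsilon(p,q_0)$ contains a regular unipotent element, $F_0$ fixes one of these classes. As $\hat P/Q$ is abelian, the stabilizer of each of them in $\hat P/Q$ is $\langle F_0\rangle$. This gives the first claim of (ii).

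Finally, a non-regular unipotent element of $\SL^\epsilon(p,q)$ preserves a decomposition $V_1\oplus V_2$ of the natural module, orthogonal if $\epsilon=-1$, with $0<j:=\dim V_1<p$. As $a\ge2$, there is a scalar $\eta$ of order $p^2$ with $\eta^{q-\epsilon}=1$. The map acting as $\eta^{p-j}$ on $V_1$ and as $\eta^{-j}$ on $V_2$ is a non-scalar $p$-element of $\SL^\epsilon(p,q)$ which centralizes the given element.
\end{proof}

The table of $G$ need not display the table of an almost simple section. We therefore test the condition in Lemma~\ref{simple}(ii) directly in $G$. The first half of the following proof is close to \cite[Theorem~3.4]{NRSV} and \cite[Proposition~6]{MS}.

\begin{Prop}\label{nonabelian}
Let $N$ be a non-abelian minimal normal subgroup of $G$ of order divisible by $p$. Suppose that $\C_G(N)=1$ and that $PN/N$ is cyclic. Then $X(G)$ determines whether $d(P)\le2$, and if so it determines $P/P'$.
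\end{Prop}
\begin{proof}
Write $N=S_1\times\ldots\times S_n$ with simple groups $S_i\cong S$. Both $S$ and $n$ are known from $X(G)$. If $P\le N$, then so is the isomorphism type of $P$. Hence let $Q:=P\cap N<P$, and write $P=\langle x\rangle Q$ and $Q_i:=P\cap S_i$. Note that $P'=[Q,P]$.

Since $N$ is perfect, the transfer $PN\to P/P'$ is trivial on $N$. Its image therefore has order at most $|P/Q|$. It sends $x$ to an element congruent to $x^{|PN:P|}$ modulo $Q$. So the image is a complement of $Q/P'$, and
\[P/P'\cong P/Q\times Q/[Q,P].\]
The second factor is the direct product of the non-trivial groups $Q_i/[Q_i,\N_P(S_i)]$, one for each $P$-orbit on $\{S_1,\ldots,S_n\}$. Thus $d(P)\le2$ forces $P$ to be transitive on the $S_i$, and then $n$ is a power of $p$. We may assume that $n$ is a power of $p$. Since $n=|G:\N_G(S_1)|$, this in turn implies that $P$ is transitive.

Let $O$ be the image of $\N_P(S_1)=\langle x^n\rangle Q$ in $\Out(S_1)$. We have shown that
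\begin{equation}\label{eqsplit}
P/P'\cong P/Q\times R(S,O).
\end{equation}
Suppose that $y\in\langle x^n\rangle$ induces an inner automorphism on $S_1$. Since $y$ commutes with $x$, it does so on every $S_i$, and $y\in N\C_G(N)=N$. Hence $|O|=|G:N|_p/n$ is known from $X(G)$.

If $\Out(S)$ has cyclic Sylow $p$-subgroups, then $R(S,O)$ is determined and we are done. Otherwise $S$ occurs in \eqref{eqlist}. In the situation of Lemma~\ref{simple}(i), we get $d(P)\ge3$ from \eqref{eqsplit}.

It remains to consider $S=\PSL^\epsilon(p,q)$. By Lemma~\ref{simple}(ii), we must decide whether $O$ fixes a regular unipotent class of $S_1$. We claim that this happens if and only if
\begin{equation}\label{eqtest}
\text{there is an $r$-element $u\in N$ with }p\nmid|\C_N(u)|\text{ and }|\C_G(u)|_p=|G:N|_p.
\end{equation}
By Lemma~\ref{simple}(ii), the $r$-elements $u\in N$ with $p\nmid|\C_N(u)|$ are those whose components are all regular. For such $u$, the equation in \eqref{eqtest} says that the stabilizer $N\C_G(u)$ of the $N$-class of $u$ contains a Sylow $p$-subgroup of $G$.

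If \eqref{eqtest} holds, we may replace $u$ by a conjugate whose $N$-class is fixed by $P$. Then $O$ fixes the class of the first component of $u$. Conversely, suppose that $O$ fixes the class of a regular unipotent element $v\in S_1$. Then $x$ fixes the $N$-class of $u:=vv^x\cdots v^{x^{n-1}}$, and $u$ satisfies \eqref{eqtest}. This proves the claim.

Finally, $p$ divides $|\C_N(u)|$ exactly when some element of $N$ of order divisible by $p$ has its $p'$-part conjugate to $u$ in $G$. By Lemma~\ref{table}, condition \eqref{eqtest} can therefore be checked in $X(G)$.
\end{proof}

The first step of the next proof is taken from \cite[Theorem~4]{MS}.

\begin{Thm}\label{reduced}
Let $p>2$ and let $G$ be reduced. Then $X(G)$ determines whether $d(P)\le2$, and if so it determines $P/P'$.
\end{Thm}
\begin{proof}
By Lemma~\ref{table}(iv), we may assume that $P$ is non-abelian. Suppose that $d(P)=2$. By \eqref{eqtate}, $PN/N$ is then cyclic for every minimal normal subgroup $N$. Two distinct minimal normal subgroups would embed $P$ into a product of two cyclic groups, so $N$ is unique.

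Both of these necessary conditions can be checked in $X(G)$, so we may assume that they hold. If $N$ is abelian, then it is a $p$-group and Proposition~\ref{abelian} applies. Otherwise $\C_G(N)=1$ and Proposition~\ref{nonabelian} applies.
\end{proof}

\begin{ThmA}
For every prime $p$, the character table of a finite group $G$ determines whether a Sylow $p$-subgroup of $G$ is generated by two elements.
\end{ThmA}
\begin{proof}
The case $p=2$ is the main result of \cite{NRSV}; it also follows from Theorem~C. Let $p>2$. If $G$ is not reduced, we locate in $X(G)$ a minimal normal subgroup $M$ which is a $p'$-group or lies in $\Phi(P)$. Then $d(P)=d(PM/M)$, and we apply induction to $G/M$. If $G$ is reduced, we use Theorem~\ref{reduced}.
\end{proof}

\section{The prime $2$}\label{sectwo}

In this section $p=2$, and $\sigma$, $m_e$ and $s_e$ are as in the introduction. For a group $H$ of odd order let $k(H):=|\Irr(H)|$, and let $s(H)$ be the number of cycles of even length of $\sigma$ on $\Irr(H)$.

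The next lemma combines Burnside's congruence $k(H)\equiv|H|\pmod{16}$ with the quadratic reciprocity law of Duke--Hopkins~\cite{DH}. We include the short proofs of both.

\begin{Lem}\label{odd}
If $|H|$ is odd, then $|H|\,(k(H)+8s(H))\equiv1\pmod{16}$.
\end{Lem}
\begin{proof}
Put $h:=|H|$ and $k:=k(H)$. The non-trivial irreducible characters of $H$ have odd degree and fall into complex conjugate pairs. Since $2\chi(1)^2\equiv2\pmod{16}$ for each of them, $h\equiv k\pmod{16}$.

Let $\Delta$ be the determinant of $X(H)$. Complex conjugation acts on the rows as a product of $(k-1)/2$ transpositions, so $\overline\Delta=(-1)^{(h-1)/2}\Delta$. By the second orthogonality relation, $\Delta\overline\Delta$ is the product of the centralizer orders over all classes. The non-trivial classes occur in inverse pairs, so this product is $hc^2$ for an integer $c$. Hence $\Delta=\pm c\sqrt{h^*}$, where $h^*:=(-1)^{(h-1)/2}h$.

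By the theory of quadratic Gauss sums, $\sigma$ multiplies $\sqrt{h^*}$ by the Jacobi symbol $(2/h)=(-1)^{(h^2-1)/8}$. On the other hand, $\sigma$ multiplies $\Delta$ by the sign $(-1)^{s(H)}$ of its permutation of the rows. Thus $8s(H)\equiv h^2-1\pmod{16}$, and
\[h\,(k+8s(H))\equiv h^2+8s(H)\equiv2h^2-1\equiv1\pmod{16}.\qedhere\]
\end{proof}

We use the McKay--Navarro conjecture for $p=2$ in the form proved in \cite{RSF2}. It provides a bijection between the irreducible characters of odd degree of $G$ and those of $\N_G(P)$. This bijection commutes with every Galois automorphism which acts on the roots of unity of odd order as a power of $\sigma$. In particular, it commutes with $\sigma$ and with $\mathcal{G}_e$.

Write $\N_G(P)=P\rtimes E$. If $\chi\in\Irr_e(\N_G(P))$, then $\chi_P$ has a linear constituent of order dividing $2^e$, as in the proof of Lemma~\ref{orbits}(i). By Clifford's theorem, $\chi$ is a character of $A_e(P)\rtimes E$. Conversely, all irreducible characters of this group belong to $\Irr_e(\N_G(P))$.

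Each $\lambda\in\Irr(A_e(P))$ has an extension $\hat\lambda$ to $A_e(P)E_\lambda$ which is trivial on the stabilizer $E_\lambda$, and $\sigma$ fixes $\hat\lambda$. The irreducible characters over $\lambda$ are induced from the $\hat\lambda\theta$ with $\theta\in\Irr(E_\lambda)$. We obtain an isomorphism of $\langle\sigma\rangle$-sets
\begin{equation}\label{eqmckay}
\Irr_e(G)\cong\bigsqcup_{\lambda}\Irr(E_\lambda),
\end{equation}
where $\lambda$ runs through representatives of the $E$-orbits on $\Irr(A_e(P))$.

\begin{ThmC}
Let $G$ be a finite group with Sylow $2$-subgroup $P$. Then for all $e\ge1$,
\[|\N_G(P):P|\,(m_e+8s_e)\equiv|P:P'\mho_e(P)|\pmod{16}.\]
\end{ThmC}
\begin{proof}
By \eqref{eqmckay} and Lemma~\ref{odd},
\[|E|\,(m_e+8s_e)=\sum_\lambda|E:E_\lambda|\,|E_\lambda|\,\bigl(k(E_\lambda)+8s(E_\lambda)\bigr)\equiv\sum_\lambda|E:E_\lambda|=|A_e(P)|\pmod{16}.\qedhere\]
\end{proof}

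\begin{CorD}
The character table of a finite group $G$ determines whether a Sylow $2$-subgroup $P$ of $G$ is generated by three elements, and whether $|P:P'|=8$.
\end{CorD}
\begin{proof}
Since $|\N_G(P):P|$ is odd, Theorem~C gives
\begin{equation}\label{eqgcd}
\gcd(16,m_e+8s_e)=\min\{16,|A_e(P)|\}.
\end{equation}
The left side is computable from $X(G)$. Take $e=1$ for the first claim, and $e$ with $2^e\ge|P|$ for the second.
\end{proof}

In particular, $d(P)\le3$ if and only if $16\nmid m_1+8s_1$. The term $8s_1$ cannot be dropped. The Frobenius groups $C_2^3\rtimes C_7$ and $C_2^4\rtimes C_3$ both have $m_1=8$, while $s_1=0$ for the first and $s_1=1$ for the second.

There is no criterion of this kind for four generators. Consider
\[G_1:=(C_2^4\rtimes C_3)\times C_3,\qquad G_2:=\FF_4^3\rtimes E,\]
where $C_2^4\rtimes C_3$ is the Frobenius group above. Here $E$ is the extraspecial group of order $27$ and exponent $3$ generated by the diagonal matrices of determinant $1$ and a cyclic permutation matrix. Its orbits on $\Irr(\FF_4^3)$ have lengths $1,9,9,9,9,27$, so $G_2$ has $11+4\cdot3+1=24$ irreducible characters. The group $G_1$ has $8\cdot3=24$ as well. In both groups all degrees are odd, six characters are rational, and the other $18$ have field of values $\QQ_3$. Nevertheless, $d(P)=4$ in $G_1$ and $d(P)=6$ in $G_2$.

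\section{The abelianization}\label{secab}

For odd $p$, it remains to pass from the reduced quotient in Theorem~\ref{reduced} back to $G$. The point is that for $M\le\Phi(P)$ the action of $\N_G(P)$ on $\Lambda_e(M)$ is controlled by its action on $P/\Phi(P)$.

\begin{Prop}\label{lift}
Suppose that $d(P)=2$, and let $M\le\Phi(P)$ be a minimal normal subgroup of $G$. Then $X(G)$ determines $|\Lambda_e(M)|$ for all $e\ge1$.
\end{Prop}
\begin{proof}
Put $\Lambda:=\Lambda_e(M)$, $B:=\Irr(A_e(P))$ and $V:=\Irr(P/\Phi(P))\cong C_p^2$. These are modules for the $p'$-group $\N_G(P)/P$. The $p$-th power map of $B$ has kernel $V$, so its cokernel $B/B^p$ has the same composition factors as $V$. Since $\Lambda$ is a quotient of $B/B^p$, Maschke's theorem shows that $\Lambda$ is isomorphic to a submodule of $V$. Lemma~\ref{orbits}(i) tells us whether $\Lambda=1$. So we only have to distinguish $|\Lambda|=p$ from $\Lambda\cong V$.

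As in the proof of Theorem~A, we find in $X(G)$ a normal subgroup $K$ such that $\overline G:=G/K$ is reduced and $K\cap P\le\Phi(P)$. Then $V=\Irr(\overline P/\Phi(\overline P))$. Let $\overline L=L/K$ be a minimal normal subgroup of $\overline G$. The order of $L$ shows which of the following cases holds.

\textbf{Case~1:} $P\nsubseteq L$.\\
By \eqref{eqtate}, $(\overline P\cap\overline L)\Phi(\overline P)$ is a maximal subgroup of $\overline P$, and it is invariant under $\N_G(P)$. So $\N_G(P)$ is not transitive on the subgroups of order $p$ of $V$. Consequently, $|\Lambda|=p$ if and only if $\N_G(P)$ is transitive on the subgroups of order $p$ of $\Lambda$. By Lemma~\ref{orbits}(ii), this means that the non-trivial $G$-orbits meeting $\Lambda$ are all Galois conjugate. By Lemma~\ref{orbits}(i), that condition can be checked in $X(G)$.

\textbf{Case~2:} $P\le L$.\\
By the Frattini argument, $\N_L(P)$ maps onto $\N_{\overline L}(\overline P)$. The number $t$ of $\N_L(P)$-orbits on $V$ therefore depends only on the isomorphism type of $\overline L$, which is known by Lemma~\ref{table}(iii). A proper submodule of $V$ has fewer than $t$ orbits. Hence $|\Lambda|=p^2$ if and only if $\N_L(P)$ has exactly $t$ orbits on $\Lambda$. This is decided by Lemma~\ref{orbits}(iii).
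\end{proof}

\begin{ThmB}
Let $G$ be a finite group whose Sylow $p$-subgroup $P$ is generated by two elements. Then the character table of $G$ determines the isomorphism type of $P/P'$.
\end{ThmB}
\begin{proof}
By Lemma~\ref{table}(iv), we may assume that $d(P)=2$.

For $p>2$ we use induction on $|G|$. If $G$ is reduced, Theorem~\ref{reduced} applies. A non-trivial normal $p'$-subgroup can be factored out. So let $M\le\Phi(P)$ be a minimal normal subgroup of $G$. By induction, $X(G/M)$ determines all $|A_e(P/M)|$. Now \eqref{eqorder} and Proposition~\ref{lift} determine all $|A_e(P)|$, and hence $P/P'$.

Let $p=2$, and write $A:=P/P'\cong C_{2^a}\times C_{2^b}$ with $a\ge b\ge1$. We keep the notation of Section~\ref{sectwo}. By \eqref{eqmckay}, $a$ is the least $e\ge1$ with $m_e=m_{e+1}$. By \eqref{eqgcd}, we can decide whether $|A_2(P)|=16$, that is, whether $b\ge2$. If not, then $b=1$ and we are done. So let $b\ge2$.

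Put $E_0:=\C_E(A)$. The group $E/E_0$ has odd order and embeds into $\GL(2,2)$, so $|E:E_0|\in\{1,3\}$. If $E=E_0$, then $m_e=k(E)|A_e(P)|$ for all $e$. In this case $m_2=4m_1$ and $|A|=4m_a/m_1$, which gives $b$.

If $|E:E_0|=3$, then $E$ acts irreducibly on $P/\Phi(P)$. This forces $b=a$, and $E/E_0$ acts without non-trivial fixed points on $\Irr(A)$. From \eqref{eqmckay} we get
\[m_1=k(E)+k(E_0),\qquad m_2=k(E)+5k(E_0).\]
The group $E$ has at most $k(E)$ orbits on $\Irr(E_0)$. They have length at most $3$, and one of them has length $1$. Hence
\[4m_1-m_2=3k(E)-k(E_0)>0.\]
So $X(G)$ distinguishes the two cases, and it determines $b$ in each of them.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Brauer} R. Brauer, \emph{Representations of finite groups}, in: Lectures on Modern Mathematics, Vol.~I, Wiley, New York, 1963, 133--175.

\bibitem{DH} W. Duke and K. Hopkins, \emph{Quadratic reciprocity in a finite group}, Amer. Math. Monthly \textbf{112} (2005), 251--256.

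\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number~3}, Amer. Math. Soc., Providence, RI, 1998.

\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.

\bibitem{Ketchum} E. Ketchum, \emph{Characters and the generation of Sylow $3$-subgroups for almost simple groups}, arXiv:2509.02854.

\bibitem{KMRS} E. Ketchum, J. M. Mart\'inez, N. Rizo and A. A. Schaeffer Fry, \emph{Galois action on the principal block and generation of Sylow $3$-subgroups}, arXiv:2602.14366.

\bibitem{KS} W. Kimmerle and R. Sandling, \emph{Group theoretic and group ring theoretic determination of certain Sylow and Hall subgroups and the resolution of a question of R.~Brauer}, J. Algebra \textbf{171} (1995), 329--346.

\bibitem{MS} A. Moret\'o and B. Sambale, \emph{Groups with $2$-generated Sylow subgroups and their character tables}, Pacific J. Math. \textbf{323} (2023), no.~2; numbering as in arXiv:2205.13167.

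\bibitem{NRSV} G. Navarro, N. Rizo, A. A. Schaeffer Fry and C. Vallejo, \emph{Characters and generation of Sylow $2$-subgroups}, Represent. Theory \textbf{25} (2021), 142--165.

\bibitem{NS} G. Navarro and B. Sambale, \emph{Characters, commutators and centers of Sylow subgroups}, Represent. Theory \textbf{27} (2023); numbering as in arXiv:2204.04407.

\bibitem{NT} G. Navarro and P. H. Tiep, \emph{Sylow subgroups, exponents, and character values}, Trans. Amer. Math. Soc. \textbf{372} (2019), 4263--4291.

\bibitem{RSF2} L. Ruhstorfer and A. A. Schaeffer Fry, \emph{The McKay--Navarro conjecture for the prime $2$}, Adv. Math. (2025); arXiv:2211.14237.

\bibitem{RSF25} L. Ruhstorfer and A. A. Schaeffer Fry, \emph{The Isaacs--Navarro Galois conjecture}, preprint, 2025.

\bibitem{Wall} G. E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. \textbf{3} (1963), 1--62.

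\end{thebibliography}
\end{document}
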